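\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dl}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\ve}{\varepsilon}
\newcommand{\head}[1]{\begin{center}{\bf #1}\end{center}}
\begin{document}

\begin{center}{\large\bf On the Rate of Convergence for the Length of the\\[1ex]
Longest Increasing Subsequence in Random Words}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\head{Abstract}

For a fixed alphabet of $k$ letters, the length of the longest weakly increasing subsequence in a random word of length $N$ has as its limit law that of the largest eigenvalue in the $k\times k$ traceless Gaussian Unitary Ensemble. We find the exact order of the error in this theorem for all $k$ and $N$. In the Kolmogorov distance it is $\min(1,k/\sqrt N)$. After a change of scale the same ensemble approximates the length for every alphabet size, and at the integers the error is at most a constant times $\min(k^{1/3}N^{-1/2},N^{-1/3})$. This bound is attained when $k$ and $N$ are large, and it holds also for the joint distribution of any fixed number of rows of the associated Young diagram. We also find the exact order of the distance to the Tracy-Widom distribution.

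\head{I. Introduction}

Baik, Deift and Johansson \cite{BDJ} proved that the length of the longest increasing subsequence in a random permutation, centered and normalized, has the limiting distribution $F_2$. This is the law found in \cite{TW1} for the largest eigenvalue in the Gaussian Unitary Ensemble (GUE). For words, random matrices appear already at finite size. Choose a word of length $N$ uniformly from an alphabet of $k$ letters, let $\ell$ be the length of its longest weakly increasing subsequence, and put $F_I(n;k,N)=\Prob(\ell\le n)$. Let $F^0(s,k)$ be the distribution function of the largest eigenvalue in the $k\times k$ traceless GUE with weight $e^{-\tr X^2}$. Theorem 4 of Tracy and Widom \cite{TW2} says that for fixed $k$
\[
\lim_{N\to\infty}\Prob\Big(\frac{\ell-N/k}{\sqrt{2N/k}}\le s\Big)=F^0(s,k).\tag{1.1}
\]
They showed also that
\[
H_k(x):=F^0\big(\sqrt{2k}+x/(\sqrt2\,k^{1/6}),\,k\big)\to F_2(x)\qquad(k\to\infty).
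\]

The length $\ell$ is the first row of the shape $\lambda_1\ge\cdots\ge\lambda_k$ given by the Robinson-Schensted-Knuth correspondence, and Johansson \cite{J2} extended (1.1) to the whole shape. (See also \cite{K}.) He proved too that $(\ell-n_0)/\sigma$ has the limit law $F_2$ if $k$ grows faster than a power of $\log N$, where
\[
n_0=N/k+2\sqrt N,\qquad \sigma=N^{1/6}(1+\sqrt N/k)^{2/3}.
\]
Slowly growing alphabets were treated by Breton and Houdr\'e \cite{BH}.

Rates for (1.1) have come from strong approximation. Houdr\'e and Talata \cite{HT} gave the bound $C(k)\log N/\sqrt N$, with a constant containing the factor $k^{3k}$. They removed the logarithm for $k=2$ and left open whether this can be done in general. Deslandes and Houdr\'e \cite{DH} pointed out a difficulty with the coupling used there and proved the bound $C(k)(\log N)^2/\sqrt N$ for the whole shape. Their coupling compares $\ell$ with the largest eigenvalue when $k=o((N/\log^4N)^{3/10})$. Both papers also allow nonuniform letters, which we do not consider.

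We now state our results. Write $x(n)=(n-n_0)/\sigma$. Let $\xi_1\ge\cdots\ge\xi_k$ be the eigenvalues in the traceless GUE, rescaled so that $\xi_1$ has distribution function $H_k$. The sign $\asymp$ means that the ratio of the two sides lies between positive absolute constants.\medskip

\noindent{\bf Theorem 1}. For all $k\ge2$ and $N\ge1$,
\[
\sup_{n\in\mathbb Z}\big|F_I(n;k,N)-H_k(x(n))\big|\le C\min\big(k^{1/3}N^{-1/2},\,N^{-1/3}\big)
\]
with an absolute constant $C$. The reverse inequality holds, with another positive constant, whenever $k$ and $N$ both exceed an absolute constant. More generally, for $r\le k$ and any integers $n_1,\dots,n_r$, the upper bound holds for
\[
\big|\Prob(\lambda_i-i+1\le n_i,\ i\le r)-\Prob(\xi_i\le x(n_i),\ i\le r)\big|
\]
with a constant depending only on $r$.\medskip

\noindent{\bf Theorem 2}. For all $k\ge2$ and $N\ge1$,
\[
\sup_s\Big|\Prob\Big(\frac{\ell-N/k}{\sqrt{2N/k}}\le s\Big)-F^0(s,k)\Big|\asymp\min\Big(1,\frac k{\sqrt N}\Big),\tag{1.2}
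\]
\[
\sup_x\Big|\Prob\Big(\frac{\ell-n_0}\sigma\le x\Big)-H_k(x)\Big|\asymp\frac1\sigma.\tag{1.3}
\]
If $k$ and $N$ tend to infinity in any manner, the left side of (1.3) is asymptotic to $\sigma^{-1}\max F_2'$.\medskip

\noindent{\bf Theorem 3}. For all $k\ge2$ and $N\ge1$,
\[
\sup_x\Big|\Prob\Big(\frac{\ell-n_0}\sigma\le x\Big)-F_2(x)\Big|\asymp k^{-2/3}+\frac1\sigma,
\]
and $|F_I(n;k,N)-F_2(x(n))|\le C(k^{-2/3}+N^{-1/3})$ for every integer $n$.\medskip

Thus the rate in (1.1) is exactly $N^{-1/2}$ for each fixed $k$, and the approximation (1.1) remains valid for growing alphabets if and only if $k=o(\sqrt N)$. With the scale $\sigma$ no restriction on $k$ is needed.

Letting $k\to\infty$ in Theorem 1 gives the rate $N^{-1/3}$ for permutations. In that case Baik and Jenkins \cite{BJ} had obtained $N^{-1/6}\sqrt{\log N}$, Forrester and Mays \cite{FM} conjectured a correction of order $N^{-1/3}$, and Bornemann \cite{B1} derived an expansion under a hypothesis on complex zeros. Xia \cite{X} has recently made unconditional estimates at fixed $N$, using a bound which comes from an integral over the unitary group. Our concern is with finite alphabets and uniformity in $k$.

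The proof of Theorem 1 begins, in Section II, with analytic de-Poissonization \cite{JS,B1}. Fixing the length of the word and fixing the trace of the matrix are both Fourier inversions, and we compare the two integrands.

Each integrand is a $k\times k$ determinant. In Section III we bound these determinants by means of Hilbert-Schmidt norms and an exact identity between Charlier and Hermite matrix elements. This controls the high frequencies and the left tail for every $k$. (Determinant inequalities were applied to characteristic functions of linear statistics by Johansson \cite{J1}.)

In Section IV we write the integrands as Fredholm determinants of products of Hankel operators, as in \cite{TW1,BO}. The Charlier, Hermite and Airy cases turn out to belong to one smooth family, in which the first-order terms cancel. Such a cancellation is known for GUE \cite{JM,B2}. The three theorems are deduced in Section V.

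\head{II. Reduction to Fourier integrals}

\head{1. The parameters}

The letters $C,c$ denote positive constants which depend at most on $r$ and may change from line to line. We assume $k\ge3$ until Section V. Set
\[
\ve=\frac k{\sqrt N},\quad t=\frac Nk,\quad \dl=\Big(\frac1k+\frac1{\sqrt N}\Big)^{1/3},\quad \dl_0=k^{-1/3},\quad \ka=\frac1\sigma.
\]
Then
\[
\dl^3=\frac{1+\ve}k,\quad \ka=\frac{\ve\dl}{1+\ve},\quad t\ve^2=k,\quad n_0+k=t(1+\ve)^2,\quad \ka\dl^2=N^{-1/2}.\tag{2.1}
\]
Since $\dl_0=\dl(1+\ve)^{-1/3}$ we have
\[
0\le\dl-\dl_0\le\ka\le\dl,\qquad \dl^2-\dl_0^2\le\ka\dl.\tag{2.2}
\]
The bound in Theorem 1 is of the same order as $\ka\dl=N^{-1/2}/\dl$.

\head{2. Fixing the length and the trace}

Put $x_i=x(n_i)$ and $y_j=x(\lambda_j-j+1)$. These lie in the lattice $\Lambda=x(\mathbb Z)$, whose spacing is $\ka$. For complex $\omega_1,\dots,\omega_r$ with $|\omega_i|\le1/2$ define
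\[
f(x)=\prod_{i:\ x>x_i}\omega_i,\qquad x_*=\min x_i,\qquad m=\max(0,-x_*).
\]
Thus $f=1$ for $x\le x_*$ and $|f|\le1/2$ for $x>x_*$.

If $\mathcal N_i$ is the number of $y_j$ exceeding $x_i$, then $\prod_jf(y_j)=\prod_i\omega_i^{\mathcal N_i}$, and $y_i\le x_i$ exactly when $\mathcal N_i<i$. The same holds for the $\xi_j$. By Cauchy's formula on the torus $|\omega_i|=1/2$, the upper bounds of Theorem 1 will follow from
\[
\E\prod_jf(y_j)-\E\prod_jf(\xi_j)=O(\ka\dl).\tag{2.3}
\]

Give the word a Poisson length of mean $N$, keeping $n_0$ and $\sigma$ as they are. Then the numbers $h_j=\lambda_j+k-j$ form the $k$-point orthogonal polynomial ensemble with the Charlier weight $w_t(h)=e^{-t}t^h/h!$ (\cite{J2}, Proposition 1.5). We have $y_j=y(h_j)$, where $y(h)=x(h+1-k)$. With $\theta=u/\sqrt N$ define
\[
\Phi(u)=\E_{\rm Poisson}\Big[e^{i\theta(|\lambda|-N)}\prod_jf(y_j)\Big]\qquad(|u|\le\pi\sqrt N),
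\]
and put $\Phi(u)=0$ for other $u$.

Next let $X$ be a $k\times k$ GUE matrix with weight $e^{-\tr X^2/2}$ and eigenvalues $\mu_j$. The variable $Z=\tr X/\sqrt k$ is standard normal and independent of the traceless part of $X$, and $k^{1/6}(\mu_j-2\sqrt k)=\xi_j+\dl_0Z$. Define
\[
\Phi_0(u)=\E\Big[e^{iuZ}\prod_jf(\xi_j+\dl_0Z)\Big].
\]
We shall see that $\Phi_0$ is integrable. Also $\E\prod f(\xi_j+\dl_0z)$ is continuous in $z$. Hence Fourier inversion gives
\[
\E\prod f(\xi_j)=\frac1{\sqrt{2\pi}}\int\Phi_0\,du,\qquad
\E\prod f(y_j)=\frac1{\sqrt{2\pi}}\int\Phi\,du+O(N^{-1}).\tag{2.4}
\]
In the second formula the word has length $N$, and we used $\sqrt{2\pi N}\,e^{-N}N^N/N!=1+O(N^{-1})$.

\head{III. The $k\times k$ determinants}

\head{1. Decay}

Let $\varphi_j$ and $\psi_j$ be the orthonormal Charlier and Hermite functions, given by
\[
\sum_j\varphi_j(h)\frac{z^j}{\sqrt{j!}}=\sqrt{w_t(h)}\,e^{-z\sqrt t}\Big(1+\frac z{\sqrt t}\Big)^h,\qquad
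\sum_j\psi_j(x)\frac{z^j}{\sqrt{j!}}=\frac{e^{-x^2/4+zx-z^2/2}}{(2\pi)^{1/4}}.\tag{3.1}
\]
By Andr\'eief's identity $\Phi(u)=\det A$ for $|u|\le\pi\sqrt N$ and $\Phi_0(u)=\det B$, where for $0\le j,l<k$
\[
A_{jl}=\sum_{h\ge0}f(y(h))\,e^{i\theta(h-t-(k-1)/2)}\varphi_j(h)\varphi_l(h),
\]
\[
B_{jl}=\int f\big(k^{1/6}(x-2\sqrt k)\big)\,e^{iux/\sqrt k}\,\psi_j(x)\psi_l(x)\,dx.
\]
Both matrices are contractions. Let $T$ be a lower bound for the expected number of rescaled points exceeding $x_*$ in the ensemble concerned. We shall show that the Hilbert-Schmidt norms satisfy
\[
k-\|A\|_2^2,\ \ k-\|B\|_2^2\ \ge\ c\min(|u|,k)+cT-1.\tag{3.2}
\]

Put $K(h,h')=\sum_{j<k}\varphi_j(h)\varphi_j(h')$ and $F(h)=f(y(h))e^{i\theta h}$. Then
\[
k-\|A\|_2^2=\sum_{h,h'}K(h,h')^2\big(1-\re F(h)\overline{F(h')}\big).
\]
The last factor is at least $1/2$ if either point lies beyond $x_*$, and otherwise it equals $1-\cos\theta(h-h')$. So the sum is at least $T/2$, and it is also at least one quarter of its value for $f\equiv1$. The same argument applies to $B$. It remains to consider $f\equiv1$.

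The generating functions (3.1) give
\[
\sum_he^{i\theta h}\varphi_j(h)\varphi_l(h)=e^{it\sin\theta+i\theta(j+l)/2}\int e^{i\rho x}\psi_j\psi_l\,dx,\qquad\rho=2\sqrt t\,\sin\frac\theta2.
\]
Indeed, multiplying either side by $z^jv^l/\sqrt{j!\,l!}$ and summing gives the exponential of $(t+(z+v)\sqrt t)(e^{i\theta}-1)+zve^{i\theta}$. Thus for both matrices we need a lower bound for
\[
V=\sum_{j<k}\sum_{l\ge k}\big|(e^{i\rho x}\psi_j,\psi_l)\big|^2 .
\]
For $B$ we have $\rho=u/\sqrt k$, so in both cases $|\rho|\sqrt k\ge2|u|/\pi$.

Let $b=x/2+d/dx$, so that $b\psi_j=\sqrt j\,\psi_{j-1}$ and
\[
e^{-i\rho x}\,b^*b\,e^{i\rho x}=b^*b+i\rho(b^*-b)+\rho^2.
\]
For fixed $j$ let $Y$ take the value $l-j-\rho^2$ with probability $|(e^{i\rho x}\psi_j,\psi_l)|^2$. Its moments are those of $b^*b-j+i\rho(b^*-b)$ in the state $\psi_j$. With $v=(2j+1)\rho^2$ they are
\[
\E Y=0,\qquad\E Y^2=v,\qquad\E Y^4=v+(6j^2+6j+3)\rho^4\le v+3v^2.
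\]
If $v\ge1$, H\"older's inequality gives $\E\max(Y,0)=\frac12\E|Y|\ge\sqrt v/4$. The Paley-Zygmund inequality then gives $\Prob(Y\ge\sqrt v/8)\ge1/64$. Therefore each $j$ with $1\le k-j\le\min(k/2,|\rho|\sqrt k/8)$ contributes at least $1/64$ to $V$. This proves (3.2).

\head{2. Comparison of the two matrices}

We use repeatedly that for $j<k$ and fixed $a,l$, the function $(1+|x|)^a\psi_j^{(l)}(x)$ is bounded by $Ck^C$. This follows by expressing $x$ and $d/dx$ through $b$ and $b^*$, and using $\|\psi\|_\infty^2\le\|\psi\|_2\|\psi'\|_2$. In particular integration by parts gives
\[
\|B\|_2\le Ck^C/|u|.\tag{3.3}
\]
We shall show that, after a suitable choice of the signs of the $\varphi_j$,
\[
\|A-B\|_2\le Ck^CN^{-1/2}\qquad(|u|\le\pi\sqrt N).\tag{3.4}
\]
The signs affect neither $\det A$ nor $\|A\|_2$. Put $d=t^{-1/2}=\sqrt{k/N}$. We may assume $kd\le1/6$, since otherwise (3.4) is trivial.

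The $\varphi_j$ form an orthonormal basis of eigenfunctions, with eigenvalues $j$, of
\[
(Jv)(h)=(h+t)v(h)-\sqrt{t(h+1)}\,v(h+1)-\sqrt{th}\,v(h-1).
\]
Let $z_h=(h-t)d$ and $v_j(h)=\sqrt d\,\psi_j(z_h)$. With $z=z_h$ we have
\[
d^{3/2}(Jv_j)(h)=(2+dz)\psi_j(z)-\sqrt{1+dz+d^2}\,\psi_j(z+d)-\sqrt{1+dz}\,\psi_j(z-d).
\]
Apply Taylor's formula, using $\sqrt{1+y}=1+y/2-y^2/8+O(|y|^3)$ for $y\ge-1$. The right side becomes
\[
d^2\big(-\psi_j''+(z^2/4-1/2)\psi_j\big)+O\big(d^3k^C(1+|z|)^{-1}\big),
\]
and the main term is $d^2j\psi_j$. So $\|(J-j)v_j\|\le Ck^Cd$. The eigenvalues of $J$ are spaced by one, and a Riemann sum gives $\|v_j\|^2=1+O(k^Cd)$. Hence $\|v_j-\varphi_j\|\le Ck^Cd$ for one choice of sign, and we may replace $\varphi_j$ by $v_j$ in $A$.

Write $f(y(h))=\tilde f(z_h)$, where $\tilde f$ is $f$ composed with an affine map. Put $G=\tilde f\psi_j\psi_l$ and $I=\int Ge^{iuz/\sqrt k}dz$. The total variation of $G$ is at most $Ck^C$, and the part of $I$ over $z<z_0=-1/d$ is $O(k^Cd)$. Integrating over each interval $(z_h,z_{h+1})$ we find
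\[
I=\frac{e^{i\theta}-1}{i\theta}\;d\sum_hG(z_h)e^{i\theta(h-t)}+O(k^Cd).
\]
Since $|\theta|\le\pi$, it follows that $A_{jl}=(1+O(k|\theta|))I+O(k^Cd)$. Integration by parts gives $|\theta I|\le Ck^Cd$, so $A_{jl}=I+O(k^Cd)$.

Finally, $I$ differs from $B_{jl}$ only in the positions of the jumps. Those in $B$ are at $s_i=2\sqrt k+k^{-1/6}x_i$, and those of $\tilde f$ are at
\[
s_i'=2\sqrt k+(k-1)d+(1+\ve)^{2/3}(s_i-2\sqrt k).
\]
As $\ve=\sqrt k\,d$, we have $|s_i'-s_i|\le3kd(1+|s_i|)\le(1+|s_i|)/2$. So the integral of $|\psi_j\psi_l|$ between $s_i$ and $s_i'$ is $O(k^Cd)$. This proves (3.4).

\head{3. Consequences for the integrands}

For any $k\times k$ matrix $R$, the product of the $k-1$ largest singular values is at most
\[
\Big(\frac{\|R\|_2^2}{k-1}\Big)^{(k-1)/2}\le\min\big(e^{(\|R\|_2^2-k+1)/2},\ \|R\|_2^{k-1}\big).
\]
This product is the operator norm of the adjugate of $R$, and it bounds $|\det R|$ when $R$ is a contraction. Define
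\[
\Omega(u)=\min\big(Ce^{-c\min(|u|,k)-cT},\ (Ck^C/|u|)^{k-1}\big).
\]
By (3.2) and (3.3),
\[
|\Phi(u)|\le Ce^{-c\min(|u|,k)-cT},\qquad|\Phi_0(u)|\le\Omega(u).\tag{3.5}
\]
For $|u|\le\pi\sqrt N$, (3.4) shows that $A$ also satisfies (3.3). So the adjugate of every convex combination of $A$ and $B$ has norm at most $\Omega(u)$, if $T$ is a bound valid for both ensembles. Differentiating the determinant along the segment from $B$ to $A$ gives
\[
|\Phi(u)-\Phi_0(u)|\le Ck^CN^{-1/2}\,\Omega(u).\tag{3.6}
\]
This holds also for $|u|>\pi\sqrt N$, since there $|\det B|\le\|B\|_2\,\Omega(u)$ and (3.3) applies. Splitting the integral at $k$ and at $2Ck^C$, and using $k\ge3$, we obtain
\[
\int_{|u|>U}\Omega(u)\,du\le Ce^{-cU}\qquad(0\le U\le k).\tag{3.7}
\]

\head{IV. The Fredholm determinants}

\head{1. A family of contour integrals}

In this subsection only, $p=(\dl,\ka,\nu)$ is a free parameter with $0\le\ka\le\dl\le\dl_1\le1/4$ and $\nu\in\mathbb C$, $|\nu|\le1$. We take $x\ge-1/(4\dl_1)$, and the constants do not depend on $\dl_1$. Define $g$ by
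\[
g(0)=0,\qquad g'(\eta)=\frac{\eta^2}{(1+\dl\eta)(1+\ka\eta)},
\]
and introduce the circles
\[
\eta^+(s)=\frac{(1+\ka)e^{i\ka s}-1}\ka\quad(|s|\le\pi/\ka),\qquad
\eta^-(s)=\frac{(1-\dl)e^{i\dl s}-1}\dl\quad(|s|\le\pi/\dl).
\]
Formulas with $\ka=0$ or $\dl=0$ are understood as limits; the circles then become the lines $\pm1+is$. Note that $|\eta^\pm(s)|\le1+|s|$. Fix a smooth function $0\le\chi\le1$ which equals 1 on $[-\frac1{16},\frac1{16}]$ and vanishes outside $[-\frac18,\frac18]$. Set
\[
a^\pm(x;p)=\frac1{2\pi i}\int_{\eta^\pm}\chi(\ka s)\exp\Big\{\pm\Big(g(\eta)+\nu\eta-\frac x\ka\log(1+\ka\eta)\Big)\Big\}\frac{d\eta}{1+\ka\eta},\tag{4.1}
\]
with the branches continued along the contours from $\eta=\pm1$. Put $W(x)=\max(e^{-x/4},e^{-3x})$.

We claim that $a^\pm$ and their derivatives in $(x,p)$ up to order three are $O(W(x))$, and that omitting $\chi$ changes $a^\pm$ by $O(e^{-c/\ka^2}W(x))$.

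Let $E^\pm(s)$ be the logarithm of the modulus of the integrand, without the factors $\chi$, $e^{\pm\nu\eta}$ and $d\eta$. By symmetry we take $s\ge0$, so that $\im\eta\ge0$. The point $1+\ka\eta$ is a convex combination of $1$ and $1+\dl\eta$. Hence $|1+\dl\eta|\ge1+\dl$ on $\eta^+$, and $q:=|1+\ka\eta|^2\le(1-\ka)^2$ on $\eta^-$.

On $\eta^+$ the modulus $|1+\ka\eta|$ is constant and $d\eta/ds=i(1+\ka\eta)$. So
\[
\frac{dE^+}{ds}=-\im\frac{\eta^2}{1+\dl\eta}=-\frac{\im\eta}\dl\big(1-|1+\dl\eta|^{-2}\big)\le-\im\eta.
\]
On $\eta^-$ we have $d\eta/ds=i(1+\dl\eta)$, and so
\[
\frac{dE^-}{ds}=-\frac{\im\eta}q\Big(\frac{1-q}\ka+(x-\ka)(\dl-\ka)\Big)\le-\im\eta.
\]
Integration gives $E^\pm(s)\le E^\pm(0)-cs^2$ on the whole of each contour. Also $e^{E^\pm(0)}\le C(1\pm\ka)^{\mp x/\ka}\le C\max(e^{-x/2},e^{-2x})$. Since $|e^{\pm\nu\eta}|\le e^{1+|s|}$, this proves the second claim.

On the support of $\chi(\ka s)$ we have $|\ka\eta|\le1/2$ and $|1+\dl\eta|\ge3/4$. So the derivatives in $(x,p)$ of $\eta^\pm$, of $d\eta^\pm/ds$, of $\chi(\ka s)$ and of the exponent are bounded there by powers of $2+|s|+|x|$. (Write $g$ as an integral along the contour, and $\ka^{-1}\log(1+\ka\eta)=\int_0^1\eta\,(1+v\ka\eta)^{-1}dv$.) The moving endpoints $\pm\pi/\dl$ contribute $O(\dl^{-C}e^{-c/\dl^2}W(x))$. This proves the first claim.

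When we differentiate with respect to a parameter, the motion of the contour contributes a total derivative in $s$. So the Taylor coefficients at $p=0$ are found by expanding the integrand with $\eta$ held fixed. For a polynomial $P$ write
\[
[P]=\frac1{2\pi i}\int_{\re\eta=1}P(\eta)\,e^{\eta^3/3-x\eta}\,d\eta,
\]
so that $[1]=\Ai(x)$. Replacing $\eta$ by $-\eta$ in $a^-$, we obtain $a^\pm(x;0,0,\nu)=\Ai(x-\nu)$ and
\[
a^\pm(x;\dl,\ka,0)=\big[1\pm e_1+e_2+\tfrac12e_1^2\big]+O(\dl^3W(x)),\tag{4.2}
\]
where
\[
e_1=-\frac{(\dl+\ka)\eta^4}4+\frac{\ka x\eta^2}2-\ka\eta,\qquad
e_2=\frac{(\dl^2+\dl\ka+\ka^2)\eta^5}5-\frac{\ka^2x\eta^3}3+\frac{\ka^2\eta^2}2.
\]

\head{2. The determinant of the family}

Now $\dl$ and $\ka$ have the values of Section II again. For the rest of this section we assume that $\dl$ is smaller than a suitable constant, put
\[
U=\dl^{-1/4},\qquad L=\tfrac1{24}\log(1/\dl),
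\]
and assume $m\le L$. The parameter $p=(\dl',\ka',\nu)$ ranges over the convex set $0\le\ka'\le\dl'\le\dl$, $|\nu|\le\dl^{3/4}$.

Write $a_x^\pm(z)=a^\pm(x+z;p)$, and let $v\otimes v'$ be the operator on $L^2(0,\infty)$ with kernel $v(z)v'(z')$. Define
\[
M(p)=\int(1-f(x))\,a_x^-\otimes a_x^+\,dx,\qquad\cD(p)=\det(I-M(p)).
\]
Since $\|a^\pm_x\|\le CW(x)$, and likewise for the derivatives, $M(p)$ and its derivatives up to order three have trace norm at most $Ce^{6m}\le C\dl^{-1/4}$. In particular $\|M(p)-M(0)\|_1\le C\dl^{1/2}$.

We have $M(0)=\mathcal H^*(1-f)\mathcal H$, where $\mathcal H$ is the isometry from $L^2(0,\infty)$ into $L^2(\mathbb R)$ with kernel $\Ai(x+z)$. If $K_{\Ai}$ denotes the Airy kernel, it follows that $\|M(0)\|\le3/2$ and
\[
-2\re\tr M(0)+\|M(0)\|_2^2\le-\int(1-|f|^2)K_{\Ai}(x,x)\,dx\le-cm^{3/2}.
\]
Here we used $K_{\Ai}(x,x)\sim\sqrt{|x|}/\pi$ as $x\to-\infty$. Now $|\det(I-M)|^2\le\exp(-2\re\tr M+\|M\|_2^2)$ for any trace class $M$. Hence
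\[
|\det(I-M)|\le Ce^{-cm^{3/2}}\qquad\text{if }\|M-M(0)\|_1\le2.\tag{4.3}
\]
By Cauchy's estimates the first three derivatives of $M\mapsto\det(I-M)$ satisfy the same bound on the ball $\|M-M(0)\|_1\le1$. The factor $e^{-cm^{3/2}}$ absorbs any $e^{Cm}$. So $\cD$ and its derivatives up to order three are bounded, uniformly in $f$.

The operator $M(0)$ equals its transpose. By (4.2) the derivatives of $M$ at $0$ with respect to $\dl'$ and $\ka'$ change sign under transposition. Transposition preserves determinants, and so
\[
\partial_{\dl'}\cD(0)=\partial_{\ka'}\cD(0)=0.\tag{4.4}
\]

\head{3. The Hermite kernel}

We show that for $|u|\le U$
\[
\Phi_0(u)=e^{-u^2/2}\,\cD(p_0),\qquad p_0=(\dl_0,0,i\dl_0u).\tag{4.5}
\]
Up to conjugation the correlation kernel of the $\mu_j$ is $\sum_{j<k}\alpha_j(x)\beta_j(x')$, where
\[
\alpha_j(x)=\frac1{2\pi i}\int_{i\mathbb R}v^je^{v^2/2-xv}\,dv,\qquad
\beta_j(x)=\frac1{2\pi i}\oint v^{-j-1}e^{-v^2/2+xv}\,dv.
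\]
Since $\alpha_j'=-\alpha_{j+1}$ and $\beta_j'=\beta_{j-1}$, this kernel equals $\int_0^\infty\alpha_k(x+z)\beta_{k-1}(x'+z)\,dz$. Substitute $v=\sqrt k(1+\dl_0\eta)$ and replace $x$ by $2\sqrt k+k^{-1/6}x$. Up to conjugation the kernel becomes $\int_0^\infty a_x^+(z)a_{x'}^-(z)\,dz$, with parameter $(\dl_0,0,0)$.

For real $\zeta$, weighting the ensemble by $e^{\zeta Z-\zeta^2/2}$ shifts the rescaled eigenvalues by $\dl_0\zeta$. In (4.1) this amounts to taking $\nu=\dl_0\zeta$. Interchanging the two factors in the Fredholm determinant we get
\[
\E\Big[e^{\zeta Z}\prod f(\xi_j+\dl_0Z)\Big]=e^{\zeta^2/2}\,\cD(\dl_0,0,\dl_0\zeta).
\]
Analytic continuation to $\zeta=iu$ gives (4.5).

\head{4. The Charlier kernel}

The analogue of (4.5) is, for $|u|\le U$,
\[
\Phi(u)=e^{N(e^{i\theta}-1-i\theta)}\big(\cD(p_1)+O(\ka^2)\big),\qquad p_1=\big(\dl,\ka,\dl\sqrt N(e^{i\theta}-1)\big).\tag{4.6}
\]
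This time put
\[
\alpha_j(h)=\frac1{2\pi i}\oint\frac{e^{t(w-1)}(w-1)^j}{w^{h+1}}\,dw,\qquad
\beta_j(h)=\frac1{2\pi i}\oint\frac{e^{-t(w-1)}w^h}{(w-1)^{j+1}}\,dw,
\]
the contours surrounding $0$ and $1$ respectively. By (3.1) the kernel $K$ is conjugate to $\sum_{j<k}\alpha_j(h)\beta_j(h')$. We have $\alpha_{j+1}(h+1)=\alpha_j(h)-\alpha_j(h+1)$ and $\beta_{j-1}(h)=\beta_j(h+1)-\beta_j(h)$, so by telescoping
\[
\sum_{j<k}\alpha_j(h)\beta_j(h')=\sum_{l\ge0}\alpha_k(h+l+1)\beta_{k-1}(h'+l).
\]
Every lattice point $y\ge-L$ corresponds to some $h\ge0$, because $\sigma\le\dl^2(n_0+k)$.

Let $\Psi(w)=e^{t(w-1)}(w-1)^kw^{-n_0-k}$. The integrands of $\alpha_k(h+1)$ and $\beta_{k-1}(h)$ are $(\Psi(w)w^{-\sigma y})^{\pm1}/w$, with $y=y(h)$. By (2.1),
\[
\frac{\Psi'(w)}{\Psi(w)}=\frac{t\,(w-1-\ve)^2}{w(w-1)}.
\]
Substitute $w=(1+\ve)(1+\ka\eta)$. Then $w-1=\ve(1+\dl\eta)$, and (2.1) gives $\Psi(w)=\Psi(1+\ve)e^{g(\eta)}$. The contours $\eta^\pm$ become circles about $w=0$ and $w=1$. Changing the Poisson mean to $N+\zeta\sqrt N$ multiplies $\Psi$ by a constant times $e^{\dl\zeta\eta}$. So with this mean the kernel is conjugate to
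\[
\ka^2\sum_{l\ge0}\tilde a^+(y+l\ka)\,\tilde a^-(y'+l\ka),
\]
where $\tilde a^\pm$ is (4.1) with $\chi$ omitted and parameter $(\dl,\ka,\dl\zeta)$. The expectation of $\prod f(y_j)$ is therefore $\det(I-\hat M)$, where
\[
\hat M=\ka\sum_{y\in\Lambda}(1-f(y))\,\hat a^-_y\otimes\hat a^+_y,\qquad\hat a_y^\pm(z)=\tilde a^\pm(y+\ka\lfloor z/\ka\rfloor).
\]
This identity continues analytically in $\zeta$. From the form of the Poisson weights, $\Phi(u)$ is $e^{N(e^{i\theta}-1-i\theta)}$ times its value at the mean $Ne^{i\theta}$. So it remains to compare $\hat M$ with $M=M(p_1)$.

Let $\Pi$ be the orthogonal projection onto the functions constant on each interval $[l\ka,(l+1)\ka)$. The values of $\hat a_y^\pm$ are, up to the effect of $\chi$, the values of $a^\pm_{y-\ka/2}$ at the midpoints of these intervals. Hence $\|\hat a_y^\pm-\Pi a^\pm_{y-\ka/2}\|\le C\ka^2W(y)$. Since the $x_i$ lie in $\Lambda$, the function $f$ is constant on each interval $(y-\ka,y]$. A second use of the midpoint rule gives
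\[
\|\hat M-\Pi M\Pi\|_1\le C\ka^2e^{6m}.
\]
Also $\|(I-\Pi)a_x^\pm\|\le C\ka W(x)$. Thus $M=\Pi M\Pi+R+R'$, where
\[
R=\Pi M(I-\Pi)+(I-\Pi)M\Pi,\qquad\|R\|_1\le C\ka e^{6m},\qquad\|R'\|_1\le C\ka^2e^{6m}.
\]
Conjugation by $2\Pi-I$ shows that $\det(I-\Pi M\Pi-sR)$ is an even function of $s$. So $R$ affects the determinant only to second order. The bounds following (4.3) now give $\det(I-\hat M)=\cD(p_1)+O(\ka^2)$, which is (4.6).

We need one more consequence. Take $r=1$, $\omega_1=0$, $\nu=0$, and let $x_1$ be the first lattice point with $x_1\ge-L$. The expected numbers of points beyond $x_1$ in the two ensembles are $\tr\hat M$ and $\tr M(\dl_0,0,0)$. Both are within $1$ of $\tr M(0)=\int_{x_1}^\infty K_{\Ai}(x,x)\,dx$. Therefore in Section III
\[
\text{we may take }T=cL^{3/2}\text{ whenever }m>L.\tag{4.7}
\]

\head{V. Proofs of the theorems}

\head{1. The upper bound in Theorem 1}

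For $k=2$ the bound required is $O(N^{-1/2})$. Houdr\'e and Talata (\cite{HT}, Theorem 5.1) proved that (1.1) then holds with error at most $24/\sqrt N$. The second row and the second eigenvalue are determined by the first. What remains is a dilation by $1+O(N^{-1/2})$ and a shift of the second row by one unit. Each costs $O(N^{-1/2})$, because the limit is a multiple of a $\chi_3$ variable.

Now let $k\ge3$. We prove (2.3) by means of (2.4). Observe that
\[
\ka\ge\dl/2\ \text{ if }k>\sqrt N,\qquad k\le2\dl^{-3}\ \text{ if }k\le\sqrt N.
\]
Suppose $\dl$ is bounded below. In the first case (2.3) is trivial. In the second case $k$ is bounded, and (2.3) follows from (3.6) and (3.7). So we may assume $\dl$ is small.

The quantities $e^{-cU}$ and $Ue^{-cL^{3/2}}$ are smaller than any power of $\dl$. If $k>\sqrt N$ we use (3.5), and if $k\le\sqrt N$ we use (3.6) and $N^{-1/2}=\ka\dl^2$. Together with (3.7) and (4.7) they give, in both cases,
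\[
\int_{|u|>U}|\Phi-\Phi_0|\,du=O(\ka\dl^2),\qquad\int|\Phi-\Phi_0|\,du=O(\ka\dl^2)\ \text{ if }m>L.\tag{5.1}
\]

There remains the region $m\le L$, $|u|\le U$, where (4.5) and (4.6) apply. Here
\[
e^{N(e^{i\theta}-1-i\theta)}=e^{-u^2/2}+O(\ka\dl^2|u|^3e^{-cu^2}),\qquad
\dl\sqrt N(e^{i\theta}-1)=i\dl u+O(\ka\dl^3u^2).\tag{5.2}
\]
By (2.2) we have $|p_1-p_0|\le C\ka(1+|u|)$ and $|p_0|,|p_1|\le C\dl(1+|u|)$. On the segment joining $p_0$ to $p_1$ the gradient of $\cD$ differs from its value at $0$ by $O(\dl(1+|u|))$. So (4.4) gives
\[
\cD(p_1)-\cD(p_0)=i(\dl-\dl_0)u\,\partial_\nu\cD(0)+O\big(\ka\dl(1+u^2)\big).
\]
The first term is odd in $u$ and disappears on integration against $e^{-u^2/2}$. Since $\ka^2\le\ka\dl$, this proves (2.3).

The same argument compares $H_k$ with $F_2$. Take $r=1$ and $\omega_1=0$, so that $\cD(0)=F_2(x_1)$, and use $\dl_0$ in place of $\dl$ in defining $U$ and $L$. No lattice is involved, so $x_1$ may be any real number. If $m\le L$ then $\cD(p_0)-\cD(0)$ is an odd function of $u$ plus $O(\dl_0^2(1+u^2))$. If $m>L$, both $H_k(x_1)$ and $F_2(x_1)$ are smaller than any power of $\dl_0$, by (3.5), (3.7), (4.7) and (4.3). Thus for all $k$
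\[
\sup_x|H_k(x)-F_2(x)|\le Ck^{-2/3}.\tag{5.3}
\]

\head{2. The lower bound in Theorem 1}

Take $r=1$ and $\omega_1=0$, and let $x=x_1=x(n)$ be a lattice point in $[X,X+1]$, where $X$ is a large constant. Put
\[
S(x)=\int_x^\infty\!\!\int_0^\infty\Ai(y+z)^2\,dz\,dy\asymp\Ai(x)^2/x.
\]
In this subsection $o(\cdot)$ refers to $X\to\infty$, uniformly in the other parameters, and the constants in $O(\cdot)$ do not depend on $X$. We carry the expansion one term further.

First we sharpen the error in (4.6). By the bound on third derivatives, $a^\pm(y;p)$ and its first two $y$-derivatives are $O(y\Ai(y)+|p|W(y))$ for $y\ge1$. Using this in place of $W$ in Section IV.4 replaces the error $O(\ka^2)$ by $O(\ka^2(x^2S(x)+|p_1|))$.

Next let $Q$ be the quadratic part of the Taylor expansion of $\cD$ at $0$. Then
\[
\cD(p_1)-\cD(p_0)=\partial_\nu\cD(0)(\nu_1-\nu_0)+Q(p_1)-Q(p_0)+O\big(\ka\dl^2(1+|u|)^3\big),
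\]
where $\nu_0,\nu_1$ are the last coordinates of $p_0,p_1$. By (5.2), the terms of degree one in $\nu$ contribute $O(\ka\dl^2)$ after integration in $u$. Since $\cD(0,0,\nu)=F_2(x-\nu)$, the coefficient of $\nu^2$ is $F_2''(x)/2=O(xS(x))$. By (2.2) this term contributes $O(\ka\dl\,xS(x)+\ka\dl^2)$.

It remains to find $Q(\dl,\ka,0)$. The derivatives of $M$ at $0$ have trace norm $O(x^CS(x))$. So the coefficients of $Q$ differ by $O(x^CS(x)^2)$ from those of the quadratic part of
\[
-\tr M=-\int_x^\infty\!\!\int_0^\infty(a^+a^-)(y+z)\,dz\,dy.
\]
Write $\langle P\rangle=[P]/\Ai(x)$. By (4.2) the quadratic part of $(a^+a^-)(x)$ is
\[
\Ai(x)^2\big(2\langle e_2\rangle+\langle e_1^2\rangle-\langle e_1\rangle^2\big).
\]
On the line through the saddle point $\eta=\sqrt x$ we have $\eta-\sqrt x=iv$, with weight $e^{-\sqrt x\,v^2-iv^3/3}$. So to leading order
\[
2\langle e_2\rangle=x^{5/2}\Big(\frac25(\dl^2+\dl\ka+\ka^2)-\frac23\ka^2\Big),\qquad
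\langle e_1^2\rangle-\langle e_1\rangle^2=-\frac{(\partial_\eta e_1)^2|_{\eta=\sqrt x}}{2\sqrt x}=-\frac{\dl^2x^{5/2}}2.
\]
Adding and integrating, we obtain
\[
Q(\dl,\ka,0)=\frac45\,x^{5/2}S(x)\Big(\frac{\dl^2}8-\frac{\dl\ka}2+\frac{\ka^2}3\Big),\tag{5.4}
\]
with an error $o(x^{5/2}S(x))$ in each of the three coefficients. Combining these estimates with (2.4) and (5.1) gives
\[
F_I(n;k,N)-H_k(x)=\frac45\,x^{5/2}S(x)\Big(\frac{\dl^2-\dl_0^2}8-\frac{\dl\ka}2+\frac{\ka^2}3+o(1)\,\ka\dl\Big)+O(\ka\dl^2).
\]
By (2.2) the first three terms in the parentheses add up to at most $(\frac18-\frac12+\frac13)\ka\dl=-\ka\dl/24$. Fix $X$ large and then take $\dl$ small. The left side is then at most $-c\ka\dl$, and Theorem 1 is proved.

In the same way (5.4) gives $H_k(x)-F_2(x)=\dl_0^2\,x^{5/2}S(x)(\frac1{10}+o(1))+O(\dl_0^3)$. So (5.3) is sharp for large $k$. For every $k$ we have $H_k\ne F_2$, since $H_k$ vanishes on a half-line. Therefore
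\[
\sup_x|H_k(x)-F_2(x)|\asymp k^{-2/3}\qquad(k\ge2).\tag{5.5}
\]

\head{3. Theorems 2 and 3}

The joint density of the ordered eigenvalues is log-concave on the hyperplane of trace zero. So $H_k'$ is log-concave by Pr\'ekopa's theorem. (For such uses of log-concavity see \cite{BKM}.) Cule and Samworth (\cite{CS}, Proposition 2) showed that if log-concave densities converge in distribution to a continuous density, then for some $c>0$ they converge uniformly with the weight $e^{c|x|}$. Each log-concave density has exponential tails. Hence
\[
H_k'(x)\le Ce^{-c|x|}\ \text{ for all }k\ge2,\qquad H_k'\to F_2'\ \text{ uniformly}.\tag{5.6}
\]

Let $D_0$ and $D_1$ be the left sides of (1.2) and (1.3), and let $D_2$ be the supremum in Theorem 3. By Theorem 1,
\[
D_1=\sup_n\big(H_k(x(n)+\ka)-H_k(x(n))\big)+O(\ka\dl).
\]
With (5.6) this gives $D_1\le C\ka$, and also the last assertion of Theorem 2.

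If $\sigma$ is large, this bound and (5.6) show that $|\ell-n_0|\le C\sigma$ with probability at least $1/2$. So some value of $\ell$ has probability at least $c\ka$. The same is true if $\sigma$ is bounded, since then $N$ is bounded. The comparison distributions are continuous, and so
\[
D_0,\ D_1,\ D_2\ \ge\ c\ka.\tag{5.7}
\]
This proves (1.3).

Put $\gamma=(1+\ve)^{2/3}$. A change of variable shows that $D_0=\sup_x|\Prob(\ell\le n_0+\sigma x)-H_k(\gamma x)|$. Hence
\[
|D_0-\Delta|\le C\ka,\qquad\text{where }\ \Delta=\sup_x|H_k(\gamma x)-H_k(x)|.
\]
By (5.6) we have $\Delta\le C\min(1,\log\gamma)$. Also by (5.6), there is an absolute constant $R$ such that $R^{-1}\le|\xi_1|\le R$ with probability at least $1/2$. This set is covered by at most $C(1+1/\log\gamma)$ intervals with endpoints of the form $x,\gamma x$. So $\Delta\asymp\min(1,\log\gamma)\asymp\min(1,\ve)$. Since $\ka\le C\min(1,\ve)$, the upper bound in (1.2) follows. By (5.7) we have $\Delta\le D_0+C\ka\le CD_0$, which is the lower bound. This completes the proof of Theorem 2.

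Finally, $D_2$ differs from the left side of (5.5) by at most $D_1\le C\ka$. Together with (5.7) this gives $D_2\asymp k^{-2/3}+\ka$. The last assertion of Theorem 3 follows from Theorem 1 and (5.3), since $\ka\dl\le\dl^2\le k^{-2/3}+N^{-1/3}$.

\end{document}
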